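# A short proof of the level-30 uniformization theorem for the hyperkagome lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nasr and Maillard proved that a second-order equation attached to the hyperkagome lattice Green's function uniformizes the modular curve of $\Gamma_0(30)^+$. Their proof combines an orbifold pole count with a computer expansion through $q^{80}$. We give a short proof that uses expansions only through $q^3$ and can be checked by hand. Their link between this equation and the lattice rests on a guessed differential operator. We also prove that link unconditionally, using three integrations by parts.

## 1. Results and earlier work

Let $q=e^{2\pi i\tau}$ and $D=q\,d/dq$. Write $\eta$ for Dedekind's function and $\mu$ for the Möbius function. Put

$$
u=\prod_{n\mid30}\eta(n\tau)^{3\mu(n)},\qquad x=\frac1t=u+7+\frac1u,\qquad \Delta=\prod_{n\mid 30}\eta(n\tau).
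$$

The main theorem of Nasr and Maillard is the following.

**Theorem 1** ([NM, Theorem 6.1]). *The curve $X(\Gamma_0(30)^+)$ has genus zero. The function $1/t$ generates its function field, and $t$ vanishes at its unique cusp. The Schwarzian derivative satisfies $\{\tau,t\}=2Q_V(t)$, where*

$$
Q_V(t)=\frac{N(t)}{4t^2(t-1)^2(4t-1)^2(5t-1)^2(9t-1)^2},
$$

$$
N(t)=1-30t+407t^2-3160t^3+15111t^4-44294t^5+73437t^6-58860t^7+24300t^8 .
$$

The hyperkagome lattice is the line graph of the Laves graph, which is the maximal abelian cover of $K_4$ (see [NM, §§2, 9] and [S]). Its Green's function is $G(z)=\sum m_nz^{-n-1}$, where $m_n$ counts closed walks of length $n$ per site. As in [NM], define $\Phi$ by

$$
G(z)=\frac1{3(z+2)}+\frac{\Phi}{z-1}.
$$

**Theorem 2.** *For large $z$, the quantity $\Phi$ is a function of $x=(z-1)^2$. Substitute $x=x(\tau)$ and put $f=\sqrt{\Delta/(x-1)}=q^2+\cdots$. Then*

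$$
15\,\frac{d\Phi}{dx}=(8x^2-17x-15)\frac{df}{dx}+\Big(16(x-1)-\frac{12}{x-1}\Big)f. \tag{1}
$$

*The minimal annihilator of $d\Phi/dt$ over $\mathbb C(t)$ is irreducible of order three. It is equivalent to a quadratic twist of the symmetric square of the uniformizing equation of $X(\Gamma_0(30)^+)$.*

### Earlier work

The function $x$ is, up to an additive constant, the Hauptmodul 30B of Conway and Norton [CN]. As [NM] points out, its differential equation was tabulated by Lian and Yau [LY]. Lian and Wiczer [LW] obtained its Schwarzian by fitting a series.

The proof in [NM] computes the divisor of $u$ on $X_0(30)$ and finds the signature of $\Gamma_0(30)^+$ by Gauss–Bonnet. It then bounds the polar degree of $\{\tau,t\}-2Q_V$ by 21, and checks by computer that this difference vanishes through $q^{80}$.

General methods are also available. Deriving differential equations by comparing modular forms is classical [Z, §5]. Huber, Schultz and Ye systematized this for genus-zero groups, encoding the equation in two polynomials (see [WTG, Theorem 2.1]). Our polynomials $P$ and $R$ follow that pattern. Jorgenson, Smajlović and Then used the nonvanishing form $\Delta$ in their computer study of the groups $\Gamma_0(N)^+$ [JST1], and determined the values of the Hauptmoduln at elliptic points [JST2].

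The problem of evaluating $G$ was posed by Varma and Monien [VM]. Formula (1) is equivalent to [NM, Theorem 7.1], whose $W/v$ is our $(x-1)f$. In [NM] it is conditional on an operator of order 3 and degree 15, guessed from the moments and checked on 112 coefficients. An unconditional derivation is left open there.

### What is new

- **A proof of Theorem 1 from four Fourier coefficients.** We apply classical tools to the logarithmic derivatives of $u$ and $\Delta$. This reduces the theorem to two identities in weight 4, and division by $\Delta$ shows that they need only be checked through $q^3$. The proof uses no cusp divisors, signature, local analysis of the Schwarzian, or computer. Section 2 is the entire proof.
- **An unconditional proof of Theorem 2.** Section 3 starts from the lattice. It replaces the guessed operator, the differential Galois theory and the machine certificates by which [NM] connects $G$ to Theorem 1.

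No result of [NM] is used, and the genus-zero property is not assumed.

## 2. Proof of Theorem 1

We use two standard facts.

**(a)** (See [AL], [CN].) The group $\Gamma=\Gamma_0(30)^+$ consists of the transformations

$$
\gamma\tau=\frac{ea\tau+b}{30c\tau+ed},\qquad e\mid30,\quad a,b,c,d\in\mathbb Z,\quad ead-\frac{30}{e}bc=1 .
$$

The map $\gamma\mapsto e$ is a homomorphism onto the divisors of 30, with the group law $n*e=ne/\gcd(n,e)^2$. Its kernel is $\Gamma_0(30)$. Since 30 is squarefree, the compact curve $X(\Gamma)$ has a single cusp, with local parameter $q$.

**(b)** (See [O, Theorem 1.64].) An eta quotient $\prod_{n\mid30}\eta(n\tau)^{r_n}$ of even weight $k=\frac12\sum r_n$ transforms with weight $k$ under $\Gamma_0(30)$, provided that $\sum nr_n$ and $\sum(30/n)r_n$ are divisible by 24 and $\prod n^{r_n}$ is a rational square.

These three numbers are $-24,\,24,\,1$ for $u$, and $72,\,72,\,30^4$ for $\Delta$. Both functions are holomorphic and nowhere zero on the upper half-plane $\mathbb H$.

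### 2.1 The generator

**Lemma 3.** *For every $\gamma\in\Gamma$,*

$$
u(\gamma\tau)=u(\tau)^{\mu(e)},\qquad \Delta(\gamma\tau)\,\gamma'(\tau)^2=\Delta(\tau).
$$

*Proof.* Let $n\mid 30$, and put $g=\gcd(n,e)$ and $m=n*e$. Then $n\cdot\gamma\tau$ is the image of $m\tau$ under

$$
\begin{pmatrix}ga&nb/g\\ 30c/(gm)&ed/g\end{pmatrix}\in \mathrm{SL}_2(\mathbb Z).
$$

The function $(\operatorname{Im}\tau)^{1/4}|\eta(\tau)|$ is $\mathrm{SL}_2(\mathbb Z)$-invariant. Hence $\nu_n=(\operatorname{Im}n\tau)^{1/4}|\eta(n\tau)|$ satisfies $\nu_n\circ\gamma=\nu_{n*e}$. Now

$$
|u|=\prod\nu_n^{3\mu(n)},\qquad 30(\operatorname{Im}\tau)^2|\Delta|=\prod\nu_n,\qquad \mu(n*e)=\mu(n)\mu(e).
$$

So both identities hold in absolute value. By holomorphy, they hold up to constant factors of modulus one.

By (a) and (b), it suffices to show that these factors equal 1 for

$$
\begin{pmatrix}12&-5\\30&-12\end{pmatrix},\qquad
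\begin{pmatrix}15&-8\\30&-15\end{pmatrix},\qquad
\begin{pmatrix}0&-1\\30&0\end{pmatrix},
$$

because their determinants $e=6,15,30$ generate the group of divisors. Each matrix has trace zero, so it fixes a point $\tau_0\in\mathbb H$, and $\gamma'(\tau_0)=-1$.

Evaluate at $\tau_0$. The factor for $\Delta$ is 1 in all three cases, and the factor for $u$ is 1 when $e=6$ or $15$. When $e=30$, the factor for $u$ is $u(i/\sqrt{30})^2$. This is positive, so it also equals 1. ∎

Thus $x=u+7+1/u$ is $\Gamma$-invariant and holomorphic on $\mathbb H$. Since $x=q^{-1}+O(1)$, its only pole on $X(\Gamma)$ is a simple pole at the cusp. Therefore $x:X(\Gamma)\to\mathbb P^1$ is an isomorphism. This proves the assertions about the curve.

### 2.2 Two identities in weight 4

Put $\ell=Du/u$ and $L=D\Delta/\Delta$, and let

$$
P=x(x-1)(x-4)(x-5)(x-9),\qquad R=9x^3-101x^2+304x-184 .
$$

**Lemma 4.** *We have $\ell^2=x(x-1)(x-4)\,\Delta$ and $L^2-4DL=R\,\Delta$.*

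*Proof.* All four expressions are holomorphic on $\mathbb H$, and by Lemma 3 they transform with weight 4 under $\Gamma$. Only $L^2-4DL$ needs a calculation. Write $\gamma'=j^{-2}$ with $j$ linear in $\tau$, and let $\kappa$ be the constant $Dj$. Then

$$
L\circ\gamma=j^2L+4\kappa j,\qquad (DL)\circ\gamma=j^4DL+2\kappa j^3L+4\kappa^2j^2 .
$$

The terms containing $\kappa$ cancel in $L^2-4DL$.

The product formula for $\eta$ gives

$$
qu=(1-q)^3+O(q^4),\qquad q^{-3}\Delta=(1-q)(1-q^2)^2(1-q^3)^2+O(q^4).
$$

Hence, modulo $q^4$,

$$
\begin{aligned}
qx&\equiv1+4q+4q^2+2q^3,& q^{-3}\Delta&\equiv1-q-2q^2,\\
\ell&\equiv-1-3q-3q^2-3q^3,& L&\equiv3-q-5q^2-7q^3 .
\end{aligned}
$$

Multiplying these series gives the following coefficients.

| | $1$ | $q$ | $q^2$ | $q^3$ |
|---|---|---|---|---|
| $\Delta$ | 0 | 0 | 0 | 1 |
| $x\Delta$ | 0 | 0 | 1 | 3 |
| $x^2\Delta$ | 0 | 1 | 7 | 14 |
| $x^3\Delta$ | 1 | 11 | 46 | 82 |
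| $\ell^2$ | 1 | 6 | 15 | 24 |
| $L^2-4DL$ | 9 | −2 | 11 | 52 |

In each claimed identity, the table shows that the two sides differ by $O(q^4)$. Divide the difference by $\Delta=q^3+\cdots$. The quotient is a holomorphic function on the compact curve $X(\Gamma)$ that vanishes at the cusp, so it is zero. ∎

### 2.3 The Schwarzian

We have $Dx=(u-1/u)\ell$ and $(u-1/u)^2=(x-5)(x-9)$. Lemma 4 therefore gives $(Dx)^2=P\Delta$. So the derivation $\delta=\Delta^{-1/2}D$ satisfies

$$
\delta^2=P\frac{d^2}{dx^2}+\frac{P'}2\frac d{dx}.
$$

Let $\phi=\Delta^{1/4}$ and $h\in\{1,\tau\}$. Then $\delta(h\phi)=\phi^{-1}Dh-hD(\phi^{-1})$. Since $D^2h=0$,

$$
\delta^2(h\phi)=-h\phi^{-2}D^2(\phi^{-1})=-\frac{L^2-4DL}{16\Delta}\,h\phi=-\frac R{16}\,h\phi .
$$

Hence $\phi$ and $\tau\phi$ solve the uniformizing equation

$$
Py''+\tfrac12P'y'+\tfrac1{16}Ry=0. \tag{2}
$$

A ratio of independent solutions of $y''+a_1y'+a_0y=0$ has Schwarzian $2a_0-a_1'-\frac12a_1^2$. Therefore

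$$
\{\tau,x\}=\frac{3P'^2+P(R-4P'')}{8P^2}.
$$

It remains to expand the numerator. We have

$$
P=x^5-19x^4+119x^3-281x^2+180x,\qquad R-4P''=-71x^3+811x^2-2552x+2064 .
$$

The coefficients of the two summands, from $x^8$ down to $x^0$, are

$$
\begin{aligned}
3P'^2&:\ 75,\,-2280,\,28038,\,-179652,\,644019,\,-1285884,\,1333092,\,-606960,\,97200;\\
P(R-4P'')&:\ -71,\,2160,\,-26410,\,167012,\,-583575,\,1108708,\,-1039344,\,371520,\,0.
\end{aligned}
$$

Their sum is $4x^8N(1/x)$. Since $t=1/x$, we obtain $\{\tau,t\}=x^4\{\tau,x\}=2Q_V(t)$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We express $\Phi$ through a two-parameter torus integral $U(x,w)$ restricted to a parabola. Integration by parts gives two partial differential equations for $U$. On the parabola they reduce to the symmetric square of (2).

### 3.1 The torus integral

Let $\langle\cdot\rangle$ denote the average over $\theta\in(\mathbb R/2\pi\mathbb Z)^3$. Put $y_i=4\cos^2\theta_i$ and

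$$
e_1=\sum y_i,\qquad e_2=\sum_{i<j}y_iy_j,\qquad r=8\sqrt x\,\prod\cos\theta_i,\qquad H=w-r-e_1 .
$$

We work in the region $x>0$, $w>12+8\sqrt x$, where $H>0$. Define

$$
\Lambda(x,w)=\langle\log H\rangle,\qquad U(x,w)=\Lambda_w=\langle 1/H\rangle .
$$

Let $I$ be the incidence operator of the Laves graph, and let $G_0$ be its Green's function. The adjacency operators of this graph and its line graph are $II^{\mathsf T}-3$ and $I^{\mathsf T}I-2$. A cell has 4 vertices and 6 edges, and positive powers of $II^{\mathsf T}$ and $I^{\mathsf T}I$ have equal traces per cell. Hence

$$
6G(z)=\frac2{z+2}+4G_0(z-1).
$$

Let $S$ be the Hermitian adjacency matrix of $K_4$ with independent uniform phases on its edges. Averaging over the phases retains exactly the closed walks that lift to closed walks in the maximal abelian cover. So $4G_0(\lambda)$ is the average of $\partial_\lambda\log\det(\lambda-S)$.

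The total phases around the four coherently oriented triangles are uniformly distributed subject to having sum zero. We may parametrize them as $\pm\theta_1\pm\theta_2\pm\theta_3$ with an even number of minus signs. The three 4-cycles then have phases $\pm2\theta_i$. Expanding the determinant by cycle type, with $\lambda=\sqrt x$, gives

$$
\det(\lambda-S)=\lambda^4-6\lambda^2-8\lambda\prod\cos\theta_i+3-2\sum\cos2\theta_i=(x-3)^2-r-e_1 .
$$

This recovers the reduction of [NM, §9]:

$$
\Phi=\frac x3\,\frac d{dx}\Lambda\big(x,(x-3)^2\big)\qquad(x>9). \tag{3}
$$

### 3.2 Three integrations by parts

Take gradients with respect to $\theta$. The relations

$$
(\partial_{\theta_i}y_i)^2=4y_i(4-y_i),\qquad \partial_{\theta_i}^2y_i=8-4y_i,\qquad r^2=xy_1y_2y_3
$$

give the following table.

| $F$ | $\nabla F\cdot\nabla(r+e_1)$ | $\nabla^2F$ |
|---|---|---|
| $r$ | $4xe_2-3r^2+24r-2re_1$ | $-3r$ |
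| $e_1$ | $8e_2+24r-2re_1+16e_1-4e_1^2$ | $24-4e_1$ |
| $e_2$ | $4e_2(8-r-e_1)+16re_1+12r^2/x$ | $16e_1-8e_2$ |

Write $[K]=2\langle K/H^3\rangle$. The average of $\operatorname{div}(H^{-2}\nabla F)$ is zero, so

$$
\big[\nabla F\cdot\nabla(r+e_1)+\tfrac12H\nabla^2F\big]=0.
$$

After substituting $e_1=w-r-H$, the three rows give

$$
\begin{aligned}
\big[4xe_2-r^2+(24-2w)r+\tfrac12rH\big]&=0,\\
\big[8e_2-2r^2+(8+6w)r+16w-4w^2+(6w-4-4r)H-2H^2\big]&=0,\\
\big[4(8-w)e_2+(12/x-16)r^2+16wr+(8w-24r)H-8H^2\big]&=0.
\end{aligned}
$$

Differentiation under the integral sign gives

$$
\begin{gathered}
{}[1]=U_{ww},\qquad [r]=-2xU_{xw},\qquad [r^2]=4x^2U_{xx}+2xU_x,\\
{}[H]=-2U_w,\qquad [rH]=4xU_x,\qquad [H^2]=2U .
\end{gathered}
$$

The three relations therefore become

$$
\begin{aligned}
{}[e_2]&=xU_{xx}+(12-w)U_{xw},\\
2[e_2]&=2x^2U_{xx}+x(3w+4)U_{xw}+w(w-4)U_{ww}+5xU_x+(3w-2)U_w+U,\\
(8-w)[e_2]&=4x(4x-3)U_{xx}+8xwU_{xw}+(32x-6)U_x+4wU_w+4U .
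\end{aligned}
$$

Eliminating $[e_2]$ yields $AU=BU=0$, where

$$
\begin{aligned}
A&=2x(x-1)\partial_x^2+(3xw+4x+2w-24)\partial_x\partial_w+w(w-4)\partial_w^2+5x\partial_x+(3w-2)\partial_w+1,\\
B&=x(16x+w-20)\partial_x^2+\big(8xw-(w-8)(w-12)\big)\partial_x\partial_w+(32x-6)\partial_x+4w\partial_w+4 .
\end{aligned}
$$

### 3.3 Restriction to the parabola

Parametrize the parabola in (3) by $x=s+1$, $w=(s-2)^2$, with $s>8$. A prime now denotes $d/ds=\partial_x+2(s-2)\partial_w$. For a function $F(x,w)$, define on the parabola

$$
EF=s(s+1)(3s-4)F_x+s(s^2-4)(s-4)F_w+(s^2-2)F .
$$

The key identity, valid for every smooth $F$, is

$$
(EF)'=2(s+2)\,AF-BF. \tag{4}
$$

It is verified row by row in the following table of coefficients.

| | $AF$ | $BF$ | $(EF)'$ |
|---|---|---|---|
| $F_{xx}$ | $2s(s+1)$ | $s(s+1)(s+12)$ | $s(s+1)(3s-4)$ |
| $F_{xw}$ | $s(3s^2-7s-4)$ | $-s(s^3-16s^2+28s+48)$ | $s(s-2)(7s^2-4s-16)$ |
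| $F_{ww}$ | $s(s-4)(s-2)^2$ | $0$ | $2s(s+2)(s-4)(s-2)^2$ |
| $F_x$ | $5s+5$ | $32s+26$ | $10s^2-2s-6$ |
| $F_w$ | $3s^2-12s+10$ | $4(s-2)^2$ | $6s^3-16s^2-12s+24$ |
| $F$ | $1$ | $4$ | $2s$ |

On the parabola put $a=U_x$ and $b=U_{xw}$. The chain rule gives the other derivatives:

$$
U_w=\frac{U'-a}{2(s-2)},\qquad U_{xx}=a'-2(s-2)b,\qquad U_{ww}=\frac{(U_w)'-b}{2(s-2)}. \tag{5}
$$

We derive three ordinary differential equations for $U$, $a$ and $b$.

First, (4) shows that $EU$ is constant. As $s\to\infty$, the defining integrals give $U\sim s^{-2}$, $U_w\sim-s^{-4}$ and $U_x=O(s^{-9/2})$. So the constant is 0. By (5), this says

$$
5s^3a+s(s+2)(s-4)U'+2(s^2-2)U=0. \tag{6}
$$

Second, substituting (5) into $4AU=0$ gives

$$
6s^3b=s(7s+12)a'+15(s+2)a+s(s-4)U''+5(s-2)U'+4U. \tag{7}
$$

Third, differentiating $AU=BU=0$ with respect to $x$ gives

$$
\begin{aligned}
AU_x&=-(4x-2)U_{xx}-(3w+4)U_{xw}-5U_x,\\
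BU_x&=-(32x+w-20)U_{xx}-8wU_{xw}-32U_x .
\end{aligned}
$$

Apply (4) with $F=U_x$ and use (5). The result is

$$
\begin{aligned}
&\big(s(s+1)(3s-4)a'+(s^2-2)a-5s^3(s-2)b\big)'\\
&\qquad+(7s^2-8s-8)a'+(10s-12)a-8s^2(s-3)b=0 .
\end{aligned}\tag{8}
$$

### 3.4 Identification of $U$

Put $\vartheta=s\,d/ds$, so that $\vartheta s^k=s^k(\vartheta+k)$ as operators. With $\alpha=5s^3a$ and $\beta=15s^6b$, equations (6) and (7) give

$$
\begin{aligned}
\alpha&=\big(-s^2(\vartheta+2)+2s\vartheta+8\vartheta+4\big)U,\\
\beta&=\tfrac12\big(s(7\vartheta-6)+12\vartheta-6\big)\alpha+\tfrac52\big(s^3(\vartheta+2)^2-2s^2\vartheta(2\vartheta+3)\big)U\\
&=\big(-s^3(\vartheta+2)(\vartheta-1)-s^2(9\vartheta^2+35\vartheta+18)+4s(2\vartheta+1)(5\vartheta-3)+48\vartheta^2-12\big)U .
\end{aligned}
$$

Equation (8), multiplied by $15s^4$, becomes

$$
\big(s(5\vartheta-2)-10\vartheta+6\big)\beta=3\big(s^2(3\vartheta^2-4\vartheta-3)-s(\vartheta^2+3\vartheta-6)-2(\vartheta-3)(2\vartheta-1)\big)\alpha .
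$$

Substitute for $\alpha$ and $\beta$, and write the left side minus the right side as $4\mathcal LU$. Thus $\mathcal LU=0$. The table lists the coefficients of $\vartheta^3,\vartheta^2,\vartheta,1$ that accompany each power of $s$.

| | left side | right side | $\mathcal L$ |
|---|---|---|---|
| $s^4$ | $-5,-18,-3,26$ | $-9,-42,-51,-6$ | $1,6,12,8$ |
| $s^3$ | $-35,-213,-366,-192$ | $21,39,30,24$ | $-14,-63,-99,-54$ |
| $s^2$ | $290,576,598,216$ | $78,-60,-114,-72$ | $53,159,178,72$ |
| $s$ | $-160,-216,76,72$ | $-48,-48,132,72$ | $-28,-42,-14,0$ |
| $1$ | $-480,288,120,-72$ | $-96,288,24,-72$ | $-96,0,24,0$ |

We now compare $\mathcal L$ with (2). A product $V$ of two solutions of $\delta^2y=-Ry/16$ satisfies $\delta^3V+\frac14R\,\delta V+\frac18(\delta R)V=0$. Equivalently,

$$
\mathcal SV:=PV'''+\tfrac32P'V''+\big(\tfrac12P''+\tfrac14R\big)V'+\tfrac18R'V=0 .
$$

By §2.3, the solutions of $\mathcal S$ are $\Delta^{1/2}$ times the polynomials in $\tau$ of degree at most two.

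In the variable $s$, define $p_k$ and $\rho_k$ by

$$
\begin{aligned}
P/s&=\sum p_ks^k=s^4-14s^3+53s^2-28s-96,\\
sR&=\sum\rho_ks^k=9s^4-74s^3+129s^2+28s .
\end{aligned}
$$

Applying $\mathcal S$ to a power of $s$ shows that

$$
s^{3/2}\,\mathcal S\,s^{1/2}=\sum_{k=0}^4s^k\Big(\vartheta+\frac k2\Big)\Big(p_k\big(\vartheta+\tfrac12\big)\big(\vartheta+k-\tfrac12\big)+\frac{\rho_k}4\Big).
$$

These five terms are exactly the five rows of $\mathcal L$. Hence $\sqrt s\,U/\Delta^{1/2}$ is a polynomial in $\tau$. As $\tau\to i\infty$ along the imaginary axis, it tends to 1, because $s\sim q^{-1}$, $U\sim s^{-2}$ and $\Delta\sim q^3$. It is therefore identically 1. So on the parabola

$$
U=\sqrt{\Delta/(x-1)}=f. \tag{9}
$$

### 3.5 The Green's function

Let $M=x\Lambda_x=-\frac12\langle r/H\rangle$, so that $M_w=xU_x$. Then $AU$ is the $w$-derivative of

$$
2(x-1)M_x+(3xw+4x+2w-24)U_x+w(w-4)U_w+(w+2)U .
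$$

This expression is thus independent of $w$. It tends to 0 as $w\to\infty$ with $x$ fixed, so it vanishes. On the parabola, this reads

$$
-2M_x=(3s^2-7s-4)a+\tfrac12(s-2)(s-4)(U'-a)+(s-4+6/s)U .
$$

By (3), $3\Phi=M+2(s+1)(s-2)U$. Also $M'=M_x+2(s+1)(s-2)a$. Therefore

$$
12\Phi'=3s^2a+(7s^2-2s-24)U'+(14s-12/s)U .
$$

Eliminating $a$ by (6) gives

$$
15\Phi'=(8s^2-s-24)U'+(16s-12/s)U .
$$

With (9) and $s=x-1$, this is (1).

Finally, write (1) as $\Phi'=Tf$, where $T$ is a first-order operator over $\mathbb C(x)$. The solution space of $\mathcal L$ is $\mathcal V=f\cdot\operatorname{span}(1,\tau,\tau^2)$. By Lemma 3, continuation from $\tau$ to $\gamma\tau$ acts on $\mathcal V$ as $\pm\mathrm{Sym}^2\gamma$.

This action is irreducible. A nonzero subspace stable under $\tau\mapsto\tau+1$ contains $f$. The images $\pm(30n\tau+1)^2f$ of $f$ under $\tau\mapsto\tau/(30n\tau+1)$, for $n\in\mathbb Z$, then span $\mathcal V$.

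The kernel of $T$ on $\mathcal V$ is invariant and has dimension at most one, so it is zero. The continuations of $\Phi'$ therefore span the irreducible three-dimensional space $T\mathcal V$. On the other hand, $\Phi'$ and all its derivatives lie in the $\mathbb C(x)$-span of $f,f',f''$. So its minimal annihilator has order exactly three and solution space $T\mathcal V$.

Thus $T$ is an equivalence between this annihilator and $\mathcal L$, which is the symmetric square of (2) twisted by $(x-1)^{-1/2}$. Since $d\Phi/dt=-x^2\Phi'$, Theorem 2 follows. ∎

**A check, not used in the proof.** The equation $\mathcal LU=0$ gives

$$
s^2U=1+4s^{-1}+18s^{-2}+88s^{-3}+466s^{-4}+2640s^{-5}+\cdots .
$$

Formula (1), with $\Phi=\frac23$ at $t=0$, then gives

$$
\tfrac32\Phi=1+3t+15t^2+87t^3+543t^4+3573t^5+\cdots .
$$

These are the closed-walk counts of the Laves graph. They agree with those of the cubic tree below length 10. At length 10, the tree contributes 3543 and the 15 decagons through a vertex contribute 30.

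## References

- **[AL]** A. O. L. Atkin and J. Lehner, Hecke operators on $\Gamma_0(m)$, *Math. Ann.* 185 (1970), 134–160.
- **[CN]** J. H. Conway and S. P. Norton, Monstrous moonshine, *Bull. London Math. Soc.* 11 (1979), 308–339.
- **[JST1]** J. Jorgenson, L. Smajlović and H. Then, Kronecker's limit formula, holomorphic modular functions and $q$-expansions on certain moonshine groups, arXiv:1309.0648.
- **[JST2]** J. Jorgenson, L. Smajlović and H. Then, The Hauptmodul at elliptic points of certain arithmetic groups, arXiv:1602.07426.
- **[LW]** B. H. Lian and J. L. Wiczer, Genus zero modular functions, arXiv:math/0611291.
- **[LY]** B. H. Lian and S.-T. Yau, Mirror maps, modular relations and hypergeometric series I, II, arXiv:hep-th/9507151, hep-th/9507153.
- **[NM]** B. Nasr and J.-M. Maillard, Lattice Green's function of the hyperkagome lattice: modular uniformization at level 30 from an orthogonal differential Galois group, arXiv:2608.28141.
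- **[O]** K. Ono, *The Web of Modularity*, CBMS Regional Conference Series 102, AMS, 2004.
- **[S]** T. Sunada, Crystals that nature might miss creating, *Notices Amer. Math. Soc.* 55 (2008), 208–215.
- **[VM]** V. K. Varma and H. Monien, Lattice Green's functions for kagome, diced and hyperkagome lattices, arXiv:1211.5666.
- **[WTG]** T. Wei, Z. Tao and X. Guo, Some new Ramanujan–Sato series for $1/\pi$, arXiv:2207.14647.
- **[Z]** D. Zagier, Elliptic modular forms and their applications, in *The 1-2-3 of Modular Forms*, Springer, 2008, 1–103.
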